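\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\BM}{{\rm BM}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gravitational Descendants of Liouville Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every Liouville domain, raising the order of a one-point
genus-$0$ gravitational descendant is the same as applying the Gysin map $D$,
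and that the descendants are the coefficients of the connecting homomorphism of
$S^1$-equivariant symplectic homology. The recursion holds over $\Z$, for
arbitrary compactly supported classes on the unperturbed moduli space of planes,
and no virtual perturbation scheme is assumed. This extends a theorem of J.~He on
subcritical Stein domains and corrects its constant. It follows that the
Gutt--Hutchings capacities bound the McDuff--Siegel capacities from above.
\end{abstract}

\maketitle

\section{Introduction}

On a closed symplectic manifold, the moduli space of rational curves with one
marked point carries an evaluation map $\ev$ and the bundle $\LL$ of cotangent
lines at the marked point. Put $\psi=c_1(\LL)$. The one-point gravitational
descendant $\langle\tau_l(\theta)\rangle$ of a cohomology class $\theta$ is the
integral of $\ev^*\theta\cup\psi^l$. For $l=0$ it is an ordinary
Gromov--Witten invariant.

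Now let $(M^{2n},\lambda)$ be a connected Liouville domain whose boundary has
non-degenerate Reeb orbits. Spheres are then replaced by holomorphic planes in
the completion $\hM$. In Symplectic Field Theory \cite{EGH,Fab}, the descendants
of $\theta\in H^*(M,\partial M)$ become linear functions on the linearized contact
homology $HC(\partial M)$. This group has an endomorphism $D$ of degree $-2$,
which appears in the exact sequence of Bourgeois and Oancea \cite{BO09}. For
subcritical Stein domains with $n\geq3$, and assuming an abstract perturbation
scheme, He \cite[Theorem 1.3]{He} stated the recursion
\begin{equation}\label{eq:he}
\langle\tau_l(\theta)\rangle(c)=\tfrac1l\,\langle\tau_{l-1}(\theta)\rangle(Dc).
\end{equation}

When it is defined, $HC(\partial M)$ is rationally isomorphic to the positive
$S^1$-equivariant symplectic homology, and $D$ becomes the Gysin map \cite{BO17}.
The latter theory exists over $\Z$ for every $M$. Following \cite{GH}, we write
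$CH^L(M)$ for its truncation at a number $L>0$ which is not a Reeb period. It
comes with a connecting homomorphism
$$\delta\colon CH^L(M)\to H_*(M,\partial M)\otimes H_*(\C P^\infty),\qquad
\delta c=\sum_{l\geq0}\delta_l(c)\otimes[\C P^l],$$
which satisfies $\delta_l\circ D=\delta_{l+1}$. Two expectations are left open in
\cite[Remarks 1.4 and 1.5]{He}: that the recursion extends to more general exact
fillings, and that the descendants compute $\delta$.

We address both on the actual space of planes. For a compatible almost complex
structure $J$, let $\M^L$ be the moduli space of $J$-holomorphic planes with one
marked point which are asymptotic to an orbit of period less than $L$. We give it
the topology of locally uniform convergence. It is locally compact, and
$\ev\colon\M^L\to\hM$ is proper. Its compactly supported cohomology $H_c^*(\M^L)$,
which takes automorphisms into account, is defined in Section 2.1. Our main
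result is as follows.

\begin{thm}\label{main}
Let $M$ be a Liouville domain of any dimension with non-degenerate boundary, and
let $J$ be any compatible almost complex structure. There is a bilinear pairing
$$CH^L(M)\times H^*_c(\M^L)\to\Z,\qquad(c,a)\mapsto\int_ca,$$
independent of auxiliary choices and compatible with increasing $L$, with the
following properties.
\begin{enumerate}
\item For all $c$ and $a$,
$$\int_c\psi\cup a=\int_{Dc}a.$$
In particular the descendants
$\langle\tau_l(\theta)\rangle(c):=\int_c\ev^*\theta\cup\psi^l$ satisfy
\begin{equation}\label{eq:main}
\langle\tau_l(\theta)\rangle(c)=\langle\tau_{l-1}(\theta)\rangle(Dc),\qquad l\geq1.
\end{equation}
\item For all $\theta\in H^*(M,\partial M)$ and $l\geq0$,
$$\langle\tau_l(\theta)\rangle(c)=\langle\theta,\delta_l(c)\rangle.$$
\end{enumerate}
\end{thm}

Theorem \ref{main} uses only classical Hamiltonian Floer theory. We also prove
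the recursion with the definitions of \cite{He}, under the standing assumption of
that paper. This assumption is spelled out in Section 4, where it is called (P).

\begin{thm}\label{sft}
Assume \emph{(P)}. Then \eqref{eq:main} holds on $HC(\partial M)$ for every exact
filling $M$, in every dimension and with bad orbits allowed.
\end{thm}

Since $J$ is arbitrary, Theorem \ref{main} produces holomorphic planes. The
Gutt--Hutchings capacity $c_k^{GH}(M)$ is the infimum of those $L$ for which some
$c\in CH^L(M)\otimes\Q$ has $\delta(D^{k-1}c)=[M]\otimes[\C P^0]$
\cite[Definition 4.1]{GH}.

\begin{cor}\label{cor}
Suppose $c_k^{GH}(M)<\infty$, and let $p\in\hM$. Let $F_1,\dots,F_{k-1}$ be
continuous complex functions of a finite jet of a map $u\colon(\C,0)\to(\hM,p)$.
Assume that $F_i(u(\zeta\,\cdot))=\zeta^{d_i}F_i(u)$ for $|\zeta|=1$, with integers
$d_i\neq0$. Then for every compatible $J$ there is a $J$-holomorphic plane $u$,
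asymptotic to an orbit of period at most $c_k^{GH}(M)$, with
$$u(0)=p,\qquad F_1(u)=\dots=F_{k-1}(u)=0.$$
In particular the McDuff--Siegel capacities \cite{McS} satisfy
$$\tilde{\mathfrak g}_k(M)\leq\tilde{\mathfrak g}^{\leq1}_k(M)\leq c_k^{GH}(M).$$
\end{cor}

\begin{rmk}
The factor $1/l$ in \eqref{eq:he} has to be removed. Indeed \eqref{eq:he} and
\eqref{eq:main} together would force all descendants with $l\geq2$ to vanish, and
they do not vanish for ellipsoids \cite{MiS}. The argument of \cite{He} treats
$l=1$ and is then repeated for a section of $\LL^{\otimes l}$. Such a section
winds $l$ times as fast when the domain is rotated, and this cancels the factor
$1/l$ in the definition of $\psi^l$.

The unit disc gives a quick check, up to signs. The planes through the origin
asymptotic to $\gamma^{l+1}$ are monic polynomials, and only $z^{l+1}$ has $l$
vanishing derivatives. Thus $\langle\tau_l({\rm pt})\rangle(\gamma^{l+1})=1/l!$.
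The anchored cylinders $z^l(z-b)$ give $D\gamma^{l+1}=\frac1l\gamma^l$, so the
factor is already contained in $D$.
\end{rmk}

\begin{rmk}
The closest later result we know is due to Pereira \cite{Per}. Assuming a
virtual perturbation scheme, $\pi_1(M)=0$ and $2c_1(M)=0$, he identifies $c_k^{GH}$
with the capacity defined by Siegel's count \cite{Sie} of planes tangent to a
local divisor at a point. This gives the last inequality of Corollary \ref{cor}
under those three hypotheses. Theorem \ref{main} needs none of them, and it
computes the invariants themselves, for every $\theta$. For four-dimensional
convex toric domains, $\tilde{\mathfrak g}^{\leq1}_k=c_k^{GH}$ by
\cite[Proposition 5.6.1]{McS}, so the bound is sharp. The case $k=1$ of the
corollary is essentially Zhou's uniruledness theorem \cite{Zh1,Zh2}.

Pereira used the inequality to bound the Lagrangian capacity of \cite{CM} by
$\inf_kc_k^{GH}/k$. Faisal and Li \cite{FL} have since proved that bound
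unconditionally when $c_1(M)=0$, by a string topology argument which avoids
tangency conditions. Other recursions for descendants in SFT appear in \cite{FRo}.
\end{rmk}

\begin{rmk}
Several of our tools are borrowed. Floer planes for Hamiltonians vanishing on
the domain are used by Diogo--Lisi \cite{DL} and Zhou \cite{Zh1}, and Tonkonog
\cite{Ton} imposes tangency conditions on such curves. Fundamental classes are
placed on unperturbed moduli spaces by means of \v{C}ech theory in \cite{MW,Par}.
The Euler class argument for Corollary \ref{cor} goes back to Fadell and
Rabinowitz \cite{FRa}. The proof of Theorem \ref{sft} builds on the winding number
idea of \cite{He}.
\end{rmk}

\begin{rmk}
The two theorems are proved independently. We do not claim a comparison between
the pairing of Theorem \ref{main} and the fundamental chains postulated in (P).
We suppress classes in $H_2(M)$ throughout. They add under breaking, and recording
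them gives the same statements over the group ring of $H_2(M)$. The signs of $D$
and $\delta$ depend on orientation conventions, which are fixed below.
\end{rmk}

Section 2 constructs the pairing. Theorem \ref{main} and Corollary \ref{cor} are
proved in Section 3, and Theorem \ref{sft} in Section 4.

\section{Preliminaries}

\subsection{Holomorphic Planes}

Write $\alpha=\lambda|_{\partial M}$ and $\hM=M\cup([1,\infty)\times\partial M)$,
with $\lambda=r\alpha$ on the end. Extend $r$ by $1$ over $M$, and put
$M_\rho=\{r\leq\rho\}$. We call $J$ \emph{compatible} if it is
$d\lambda$-compatible and, on the end, is invariant under scaling of $r$, preserves
$\ker\alpha$ and sends $r\partial_r$ to the Reeb field. Fix such a $J$. On the end
we have $\lambda=-dr\circ J$, and $d\alpha\geq0$ on complex lines. The function $r$
is subharmonic along $J$-holomorphic curves.

The monotonicity lemma and scale invariance give a constant $\hbar>0$ with the
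following property.
\begin{itemize}
\item[(M)] Let $\rho\geq1$ and let $v$ map a compact connected surface $S$ to
$\hM$. Suppose $v$ is $J$-holomorphic over the shell $\{\rho<r<2\rho\}$, that
$v(\partial S)$ misses the shell, and that $v(S)$ meets both sides of it. Then
$v$ has area at least $8\hbar\rho$ in the shell.
\end{itemize}

A map $u\colon\C\to\hM$ is \emph{normalized} if
$$\max_{|z|\leq1}r(u(z))=2r(u(0)).$$
Suppose that, for some $R>2r(u(0))$, the map $u$ is $J$-holomorphic over $M_R$ and
leaves $M_R$. Then $u(b\,\cdot)$ is normalized for exactly one $b>0$, by the strong
maximum principle, and $b$ depends continuously on $u$. A locally uniform limit of
normalized maps is normalized, and hence is not constant.

Let $\N^L\subset C^0(\C,\hM)$ be the set of normalized $J$-holomorphic planes
asymptotic to orbits of period less than $L$, with the compact-open topology. Then
$\M^L=\N^L/S^1$, the marked point being $0$. To account for automorphisms we use
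the Borel construction. Let $\zeta\in S^1$ act on $C^0(\C,\hM)\times S^{2N+1}$ by
$(u,w)\mapsto(u(\zeta\,\cdot),\zeta w)$. Denote the quotient, which is metrizable,
by $\mathcal B_N$, and put
$$\M^L_N=\N^L\times_{S^1}S^{2N+1}\subset\mathcal B_N,\qquad
H^d_c(\M^L)=\varprojlim_NH^d_c(\M_N^L;\Z).$$
All cohomology is Alexander--Spanier cohomology.

The map $\ev(u,w)=u(0)$ and the bundle $\LL$ are defined on all of $\mathcal B_N$.
Sections of $\LL^{\otimes j}$ are functions of $(u,w)$ of weight $j$ under $S^1$.
In particular the first coordinate $w_0$ of $w=(w_0,\dots,w_N)$ is a section of
$\LL$. We identify $H^*(M,\partial M)$ with $H^*_c(\hM)$.

\subsection{Equivariant Symplectic Homology}

We use the construction of \cite{BO17,GH}, with the input at $s=+\infty$. Our
conventions are $d\lambda(\cdot,X_H)=dH$ and
$\mathcal A(x)=\int x^*\lambda-\int H_t(x)\,dt$.

Let $T_-$ and $T_+$ be the least and greatest periods below $L$. (If there are
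none, there is nothing to prove.) Fix $\eps>0$ with
$$10\eps<\min\{\hbar,\ T_-,\ L-T_+\}.$$
For $w\in S^{2N+1}$, let $w(s)$ be the unit vector in the direction of
$(e^{js}w_j)_{j}$. If $k$ is the last index with $w_k\neq0$, then $w(s)$ tends to
the circle through the basis vector $e_k$ as $s\to+\infty$.

\begin{defn}
A \emph{datum} of slope $L$, order $N$ and size $R>8$ is a smooth family
$(H_{t,w},J_{t,w})$ of Hamiltonians and $d\lambda$-compatible almost complex
structures, indexed by $\R/\Z\times S^{2N+1}$, such that:
\begin{itemize}
\item[(a)] $H_{t+\tau,w}=H_{t,e^{2\pi i\tau}w}$ and $H_{t,(0,w')}=H_{t,(w',0)}$,
and likewise for $J_{t,w}$.
\item[(b)] The family equals $(0,J)$ on $M_R$ and $(Lr+{\rm const},J)$ outside a
compact set. Moreover $|H_{t,w}-L\max(r-R,0)|\leq\eps R$.
\item[(c)] The $1$-periodic orbits of $H_t:=H_{t,e_0}$ are constants of action
zero and finitely many non-degenerate non-constant orbits, with actions in
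$[(T_--\eps)R,(T_++\eps)R]$.
\item[(d)] $\int_\R\max|\partial_sH_{t,w(s)}|\,ds\leq\eps R$ for every $w$.
\end{itemize}
\end{defn}

To obtain a datum, take a function $h(r)$ which vanishes for $r\leq R$, is strictly
convex on a short interval, and then has slope $L$. Perturb it slightly near its
non-constant orbits, subject to (a). The errors in (b)--(d) can be made as small
as we like. The result is then also a datum of every size in $[(1-\eps')R,R]$
exceeding $8$, where $\eps'>0$ depends only on $\eps$ and $L$.

For each $w$ we consider Floer's equation
\begin{equation}\label{eq:floer}
\partial_su+J_{t,w(s)}\big(\partial_tu-X_{H_{t,w(s)}}\big)=0.
\end{equation}
The group $\R\times S^1$ acts on pairs $(u,w)$. The complex $C^N(H)$ is freely
generated by pairs $(x,k)$, with $x$ a non-constant orbit of $H_t$ and
$0\leq k\leq N$. The coefficient of $(y,j)$ in $\partial(x,k)$ counts rigid
solutions modulo $\R\times S^1$ which tend to the $S^1$-orbit of $(x,e_k)$ at
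$+\infty$ and to that of $(y,e_j)$ at $-\infty$. The group $CH^L(M)$ is the direct
limit over $N$ of the homologies. The map $D$ is induced by
$$D(x,k)=(x,k-1),\qquad D(x,0)=0.$$

Let $H,H'$ be data of the same size and order, with slopes $L\leq L'$, and let
$\eps$ be small enough for both slopes. A \emph{homotopy} is obtained from
$\beta(s)H+(1-\beta(s))H'$, where $\beta$ increases from $0$ to $1$ on $[0,1]$,
together with an interpolation of the almost complex structures. We allow a small
equivariant perturbation, which vanishes on $M_R$, near infinity and for $s\geq1$,
and decays exponentially as $s\to-\infty$. A homotopy defines the continuation map
$\Phi\colon C^N(H)\to C^N(H')$.

An \emph{equation of size $R$} is \eqref{eq:floer}, or its analogue for a
translate of a homotopy. It is the $J$-holomorphic curve equation over $M_R$. By
(b) and (d), its total Hamiltonian $H_{s,t}$ satisfies
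$\int\max(\partial_sH_{s,t})\,ds\leq5\eps R$. So for any solution and any compact
domain $S$ in the cylinder, Stokes' theorem gives
\begin{equation}\label{eq:energy}
E(u|_S):=\int_S|\partial_su|^2\leq\int_{\partial S}(u^*\lambda-H_{s,t}\,dt)+5\eps R.
\end{equation}
In particular the action can drop by at most $5\eps R$ as $s$ increases. Above a
non-constant orbit it therefore stays positive, and no breaking at constants can
occur there.

A \emph{Floer plane} of size $R$ is a smooth map $u\colon\C\to\hM$ with
$r(u(0))\leq R/8$, which solves an equation of size $R$ in the coordinates
$z=e^{2\pi(s+it)}$, and which converges to a non-constant orbit as $s\to+\infty$.

We use the following standard facts. See \cite{Sal,FH,BO17} for cylinders,
\cite[Section 2]{Zh1} for planes, and \cite[Appendix C]{Par} for gluing in
families of any dimension. The origin of a plane plays no role in them, because
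the equation near it is the unperturbed one.
\begin{itemize}
\item[(F1)] After a small perturbation near the non-constant orbits, a datum is
\emph{regular}. This means that all cylinders and planes are transversely cut out,
with $w$ varying among vectors having the same first and last non-zero index.
Generic homotopies are regular too. (A plane which avoids the region where a
homotopy may be perturbed solves the equation of $H$.) The moduli spaces are
coherently oriented, using the complex orientation in $w$, and the shift
$(w',0)\mapsto(0,w')$ preserves orientations.
\item[(F2)] Solutions of bounded energy stay in a compact set and subconverge in
$C^\infty_{\rm loc}$. If they can break only at non-degenerate orbits, they
subconverge to a broken solution. The dimensions of its parts add up to the
original dimension minus the number of breakings.
\item[(F3)] A rigid cylinder and a plane in a $(d-1)$-dimensional moduli space
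glue to a unique collar $\R^{d-1}\times[0,1)$ of the $d$-dimensional moduli space.
The boundary orientation is the product orientation, up to a sign depending only
on $d$ and on the type of the cylinder.
\end{itemize}
From now on all data and homotopies are regular.

\subsection{Compactness}

The next estimate is uniform in the size. For a homotopy, $L$ denotes the larger
slope.

\begin{lem}\label{growth}
Let $u$ be a normalized Floer plane of size $R$, or an element of $\N^L$, in which
case put $R=\infty$. Let $r_1=2r(u(0))$. Then:
\begin{enumerate}
\item $\int_{u^{-1}(M_\rho)}u^*d\lambda\leq L\rho$ for $1\leq\rho<R$.
\item $r(u(z))\leq r_1(4|z|)^{L/2\pi}$ whenever $|z|\geq1$ and the right side is
less than $R/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $u^{-1}(M_\rho)$ are compact for $\rho<R$. At regular values $\rho>1$ put
$$A(\rho)=\int_{u^{-1}(\partial M_\rho)}u^*\alpha
=\frac1\rho\int_{u^{-1}(M_\rho)}u^*d\lambda.$$
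This is non-decreasing, since $u^*d\alpha\geq0$. For a Floer plane,
\eqref{eq:energy} gives $E(u)\leq(T_++6\eps)R<LR$, and $A(\rho)\leq E(u)/\rho$.
Letting $\rho\to R$ shows that $A\leq L$. For $u\in\N^L$, the limit of $A$ is the
period. This proves (1).

Let $r_2\in(r_1,R/2)$ be a regular value, and let $\Omega$ be the component of
$\{r\circ u<r_2\}$ containing the closed unit disc. We claim that $\Omega$ is
simply connected. If not, $\{r\circ u\geq r_2\}$ has a compact component $S$. For
$R=\infty$ this contradicts the maximum principle. For finite $R$ the maximum
principle forces $u(S)$ to reach $\{r\geq R\}$, so $E(u|_S)\geq4\hbar R$ by (M).
On the other hand, along $\partial S$ we have $H_{s,t}=0$ and
$u^*\lambda=-d(r\circ u)\circ i\leq0$, as in \cite[Lemma 7.2]{AS}. So
\eqref{eq:energy} gives $E(u|_S)\leq5\eps R$. This contradiction proves the claim.

Thus $\Omega\setminus\{|z|\leq1\}$ is an annulus. The function
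$$\phi=\frac{\max\{\log(r\circ u/r_1),0\}}{\log(r_2/r_1)}$$
is $0$ on its inner boundary and $1$ on its outer boundary. The Dirichlet
integrand of $\log r\circ u$ is $u^*(d\log r\wedge\alpha)$. By the coarea formula
and $A\leq L$, the Dirichlet integral of $\phi$ is at most $L/\log(r_2/r_1)$.
Hence the annulus has modulus at least $\log(r_2/r_1)/L$.

By Gr\"otzsch's theorem \cite[Chapter 4]{Ahl}, an annulus separating the unit disc
from $z$ and $\infty$ has modulus at most $\frac1{2\pi}\log(4|z|)$. Therefore
$z\in\Omega$ as soon as $r_2>r_1(4|z|)^{L/2\pi}$, which gives (2).
\end{proof}

\begin{prop}\label{limit}
Let $u_\nu$ be a sequence in $\N^L$, or a sequence of normalized Floer planes
whose sizes tend to infinity. If $u_\nu(0)$ is bounded, then a subsequence
converges in $C^\infty_{\rm loc}$ to an element of $\N^L$. In particular $\ev$ is
proper on $\M^L_N$.
\end{prop}

\begin{proof}
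By Lemma \ref{growth}, on each disc the maps are eventually $J$-holomorphic, with
uniformly bounded image and area. Exactness excludes bubbling, so a subsequence
converges to a normalized $J$-holomorphic map $u\colon\C\to\hM$.

Let $\varphi\colon[1,\infty)\to[0,1]$ be non-decreasing. The form
$d(\varphi(r)\lambda/r)$ is non-negative on complex lines, and its integral over
$u_\nu^{-1}(M_\rho)$ is $\varphi(\rho)A(\rho)\leq L$. By Fatou's lemma $u$ has
Hofer energy at most $L$. A finite energy plane either has a removable singularity
at infinity, or is asymptotic to a Reeb orbit whose period is at most its energy
\cite[Sections 5 and 6]{BEHWZ}. The first case is impossible, since $u$ is not
constant and $\hM$ is exact. As $L$ is not a period, $u\in\N^L$.
\end{proof}

For a fixed size we must exclude breaking at the degenerate constant orbits.

\begin{lem}\label{break}
Consider a sequence of normalized Floer planes for one datum, or for translates of
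one homotopy. A subsequence converges to a normalized Floer plane with a finite,
possibly empty, chain of cylinders attached along non-constant orbits.
\end{lem}

\begin{proof}
By (F2) there is a $C^\infty_{\rm loc}$ limit $u$. It is normalized, solves an
equation of size $R$, and has bounded image and finite energy. It leaves $M_R$,
since otherwise it would extend to a non-constant holomorphic sphere. For some
$s_i\to\infty$, the loops $u(s_i,\cdot)$ converge to a periodic orbit.

Suppose this orbit is a constant $q$. Then $E(u)\leq5\eps R$ by \eqref{eq:energy}.
One of the shells $\{R/8<r<R/4\}$ and $\{R/2<r<R\}$ has closure disjoint from $q$.
Applying (M) to that shell and the disc $\{s\leq s_i\}$ gives $E(u)\geq\hbar R$, a
contradiction.

So the orbit is non-constant, hence non-degenerate, and $u$ is a Floer plane. All
further breaking takes place at positive action, and (F2) applies.
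\end{proof}

\subsection{Gravitational Descendants}

Fix $\rho>1$ and a datum of order $N$ and size $R\geq8\rho$. Let
$\overline X\subset\mathcal B_N$ consist of the classes $[u,w]$ such that $u$ is a
normalized Floer plane for $w$ and $r(u(0))\leq\rho$. It is compact by Lemma
\ref{break}. Let $X$ be the open subset where $r(u(0))<\rho$.

Each point of $X$ has a unique representative in which the last non-zero
coordinate $w_k$ is positive. Hence $X$ is partitioned into oriented manifolds
$X(x,k)$, one for each generator. Their components may have different dimensions.
Let $X_d$ be the union of all components of dimension at most $d$.

Breaking lowers the dimension of the plane. So $X_d$ is closed in $X$, and
$X_d\setminus X_{d-1}$, with the subspace topology, is the disjoint union of the
$d$-dimensional components. A chain $c\in C^N(H)$ thus determines a Borel--Moore
class
$$c_d\in H_d^{\BM}(X_d\setminus X_{d-1}),$$
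in which the components of $X(x,k)$ are weighted by the coefficient of $(x,k)$.
For Borel--Moore homology we refer to \cite[Chapter IX]{Ive}.

\begin{lem}\label{class}
The restriction $H^{\BM}_d(X_d)\to H_d^{\BM}(X_d\setminus X_{d-1})$ is injective.
If $c$ is a cycle, then $c_d$ extends to a class $[c]_d\in H_d^{\BM}(X_d)$. If $c$
is a boundary, then $[c]_d$ vanishes in $H_d^{\BM}(X)$.
\end{lem}

\begin{proof}
The exact sequences of the closed inclusions $X_{d-1}\subset X_d$ show by
induction that $H_j^{\BM}(X_d)=0$ for $j>d$. Injectivity follows.

Consider a point of $X_{d-1}\setminus X_{d-2}$ lying in $X(y,j)$. By Lemma
\ref{break}, (F2) and (F3), a neighborhood of it in $X_d$ consists of half-spaces
joined along their boundary, one for each rigid cylinder with output $(y,j)$.
Therefore the composition
$$H_d^{\BM}(X_d\setminus X_{d-1})\to H^{\BM}_{d-1}(X_{d-1})
\hookrightarrow H_{d-1}^{\BM}(X_{d-1}\setminus X_{d-2})$$
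sends $c_d$ to $\pm(\partial c)_{d-1}$. Both remaining claims follow by exactness.
\end{proof}

We now transfer these classes to the space of $J$-holomorphic planes. Let
$a\in H^d_c(\M^L)$, and represent $c\in CH^L(M)$ in order $N$. Let $K$ and $K'$ be
the compact subsets of $\N^L$ where $r(u(0))\leq\rho$ and $r(u(0))=\rho$. For large
$\rho$, the class $a$ comes from the cohomology of
$(K,K')\times_{S^1}S^{2N+1}$.

The cohomology of a compact pair in a metrizable space is the direct limit over
its neighborhoods \cite[Section 6.6]{Spa}. So $a$ extends to a class
$$\tilde a\in H^d\big((U,U')\times_{S^1}S^{2N+1}\big),$$
where $(U,U')$ is an invariant open neighborhood of $(K,K')$ in $C^0(\C,\hM)$. Any
two extensions agree on a smaller neighborhood.

By Proposition \ref{limit}, once $R$ is large, every normalized Floer plane of
size $R$ with $r(u(0))\leq\rho$ lies in $U$, and those with $r(u(0))=\rho$ lie in
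$U'$. Then $\tilde a$ restricts to
$H^d(\overline X,\overline X\setminus X)=H^d_c(X)$.

\begin{defn}
For a datum of sufficiently large size, put
$$\int_ca=\langle\tilde a,[c]_d\rangle.$$
\end{defn}

\begin{prop}\label{indep}
This number is independent of all choices. If $L\leq L'$, and $c'$ is the image of
$c$ in $CH^{L'}(M)$, then $\int_{c'}a=\int_ca|_{\M^L}$ for all
$a\in H_c^*(\M^{L'})$.
\end{prop}

\begin{proof}
Take a homotopy between data $H,H'$ of the same large size, with spaces $X,X'$.
Let $W\subset\mathcal B_N\times[-2,\infty]$ consist of the triples $[u,w,\sigma]$
such that $r(u(0))<\rho$ and $u$ is a normalized Floer plane for the homotopy
translated by $\sigma$. Here $\sigma=\infty$ stands for the equation of $H'$. The
analogous space with $r(u(0))\leq\rho$ is compact by Lemma \ref{break}, and
$\tilde a$ pulls back to $H^d_c(W)$.

For $\sigma\leq-1$ the interpolation takes place over the unit disc, which is
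mapped into $M_R$. That part of $W$ is therefore $X\times[-2,-1]$. The slice
$\sigma=\infty$ is $X'$. Triples with finite $\sigma$ correspond to unnormalized
planes for the untranslated homotopy, so they form manifolds.

Filter $W$ by dimension as before, treating the two end slices as separate pieces.
A cycle $c$ weights the $(d+1)$-dimensional pieces with $-2<\sigma<\infty$. They
meet $W_d\setminus W_{d-1}$ in three ways:
\begin{itemize}
\item a rigid cylinder for $H$ breaks off, and these contributions cancel because
$\partial c=0$;
\item $\sigma=-2$, which contributes $c_d$;
\item $\sigma\to\infty$ and a rigid continuation cylinder breaks off, which
contributes $(\Phi c)_d$ with the opposite sign.
\end{itemize}
As in Lemma \ref{class}, it follows that $[c]_d=[\Phi c]_d$ in $H_d^{\BM}(W)$.
Hence the two data give the same number. This proves independence of the datum
for a fixed size, and also the assertion about $L'$.

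Any two large sizes are joined by a finite chain in which consecutive sizes share
a datum. So the size is irrelevant, and hence so is the extension $\tilde a$. The
cycle representing $c$ is irrelevant by Lemma \ref{class}. Increasing $N$ pushes
$[c]_d$ forward under a closed inclusion. Finally, for $\rho<\rho'$ the class for
$\rho'$ restricts to the class for $\rho$, and an extension of $a$ from the pair
$(\{r\circ\ev\leq\rho'\},\{\rho\leq r\circ\ev\leq\rho'\})$ serves for both.
\end{proof}

\section{Proof of Main Theorem}

The recursion comes from representing $\psi$ by the section $w_0$, whose zero set
is the image of the shift.

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{main}(1)}}]
Let $a$ have degree $d-2$. Put $X^-=X\cap\{w_N=0\}$, and let
$${\rm sh}[u,(w',0)]=[u,(0,w')].$$
By (a), this is a homeomorphism from $X^-$ onto $X\cap\{w_0=0\}$. By (F1), $w_0$
vanishes transversely on $X(x,k)$. Its zero set there is ${\rm sh}(X(x,k-1))$ as
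an oriented manifold, and is empty for $k=0$. Consequently
$$X_d\cap\{w_0=0\}={\rm sh}(X^-_{d-2}).$$

Pulling back the Thom class of $\LL$ by $w_0$ gives a lift of $\psi$ to
$H^2(X_d,X_d\setminus\{w_0=0\})$. Its cap product with $[c]_d$ is a class
$$e\in H_{d-2}^{\BM}\big({\rm sh}(X^-_{d-2})\big),$$
whose image in $H^{\BM}_{d-2}(X_d)$ is $\psi\cap[c]_d$. Cap products commute with
restriction to open sets. On the manifold $X_d\setminus X_{d-1}$, the class $e$ is
therefore the weighted fundamental class of the zero set, which is
${\rm sh}_*(Dc)_{d-2}$. The injectivity in Lemma \ref{class}, applied to $X^-$,
now gives $e={\rm sh}_*[Dc]_{d-2}$.

For $0\leq\tau\leq1$, the vector $(1-\tau)(w',0)+\tau(0,w')$ is never zero.
Dividing it by its length gives an equivariant homotopy from the inclusion of
$X^-$ to ${\rm sh}$. This homotopy does not move $u$, so it stays in the pair on
which $\tilde a$ is defined. Since $\psi\cup\tilde a$ extends $\psi\cup a$, we get
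$$\int_c\psi\cup a=\langle\tilde a,{\rm sh}_*[Dc]_{d-2}\rangle
=\langle\tilde a,[Dc]_{d-2}\rangle=\int_{Dc}a.\qedhere$$
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{main}(2)}}]
By (1) and $\delta_l=\delta_0\circ D^l$, we may take $l=0$. Let $\theta$ have
degree $d$. Let $Z\subset{\rm int}\,M$ be a smooth simplicial cycle Poincar\'e
dual to $\theta$, in general position with respect to all evaluation maps below.
It misses $\ev(X_{d-1})$. So $\int_c\ev^*\theta$ is the weighted signed count
$P(c)$ of the points of $X_d\setminus X_{d-1}$ with $u(0)\in Z$. Here any datum
of size at least $8\rho$ may be used, because $\ev^*\theta$ is defined on all of
$\mathcal B_N$. We fix $h$ as in Section 2.2 and take $H$ very close to $h$.

We recall the definition of $\delta$. Let $g$ be Morse on $M$. On the end, let it
be a non-decreasing function of $r$, with $g'>0$ wherever $h'<L$, and constant near
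infinity. For small $\eta>0$ put $G=H+\eta g$. The orbits of $G_t$ are the critical
points of $g|_M$ and small deformations of the non-constant orbits of $H_t$. The
critical points span a subcomplex $C^0$ of the equivariant complex $C(G)$. It is
the Morse complex of $(M,\partial M)$ tensored with $H_*(\C P^N)$. Continuation
from $G$ to $H$ gives the identification $\Phi\colon C(G)/C^0\to C^N(H)$, and
$\delta$ is the connecting map of the pair $(C(G),C^0)$.

Consider planes for this continuation equation, with $G$ at $+\infty$ and $H$
near the origin, asymptotic to any orbit of $G_t$. All perturbations needed for
regularity are made near the non-constant orbits. Let $Q\colon C(G)\to\Z$ count the
rigid pairs $(u,w)$ with $u(0)\in Z$.

Take a sequence in a one-dimensional moduli space of such pairs. If
$r\circ u\leq2$ on a fixed disc about $0$, it can break only at $+\infty$, along
orbits of $G_t$. Otherwise the normalizing radii of a subsequence tend to zero. By
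the proof of Lemma \ref{break}, a Floer plane for $H$ then splits off at the
origin, and all orbits above it are non-constant. The faces of $Z$ cancel, so
counting ends gives
\begin{equation}\label{eq:QP}
Q\circ\partial=\pm P\circ\Phi .
\end{equation}

It remains to compute $Q$ on $C^0$, which we do by the usual small energy argument
(compare \cite[Section 7]{SZ}). As $\eta$ and the perturbations tend to zero, so
does the energy of a plane asymptotic to a critical point. By compactness, all its
loops $u(s,\cdot)$ are then uniformly close to periodic orbits of $h$. By
continuity in $s$, these orbits are points of $M_R$. Near $M_R$ the equation does
not depend on $t$ or $w$.

Such a plane is independent of $t$. If not, take a sequence of counterexamples
with $\eta$ and the perturbations tending to zero. Translate so that
$|\partial_tu|$ is maximal at $s=0$, and divide $\partial_tu$ by this maximum. The
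maps subconverge to a constant. In a chart, the rescaled derivatives solve linear
equations which converge to the standard Cauchy--Riemann equation. Their limit is
a non-zero bounded holomorphic function on the cylinder with mean zero on every
circle, which is impossible.

So the planes asymptotic to a critical point $q$ are reparametrized gradient
half-lines. They are regular, and $u\mapsto u(0)$ identifies them with the
ascending manifold of $q$. For $k>0$ the parameter $w$ is free, so $Q(q,k)=0$. The
number $Q(q,0)$ is the intersection number of $Z$ with the ascending manifold.
Hence for a cycle $c$ of $C(G)/C^0$,
$$Q(\partial c)=\pm\langle\theta,\delta_0(c)\rangle.$$
Together with \eqref{eq:QP} this proves the claim, up to a sign depending only on
$n$ and $d$. We absorb that sign into the identification of $H_*(C^0)$ used to
define $\delta$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Corollary \ref{cor}}}]
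Choose $L>c_k^{GH}(M)$ with no period in $(c_k^{GH}(M),L]$. Let $\theta$ generate
$H^{2n}_c(\hM)$. After clearing denominators, Theorem \ref{main}(2) gives
$c\in CH^L(M)$ with
$$\int_c\ev^*\theta\cup\psi^{k-1}\neq0.$$

The functions $F_i$ form a section of $\bigoplus_i\LL^{\otimes d_i}$ over the
compact fiber $\ev^{-1}(p)\subset\M^L_N$. It is continuous by Proposition
\ref{limit}. Suppose it has no zero. Then its Euler class
$d_1\cdots d_{k-1}\psi^{k-1}$ vanishes on the fiber, and hence on a neighborhood of
the fiber. Since $\ev$ is proper, the class vanishes on $\ev^{-1}(B)$ for some open
ball $B$ about $p$. But $\theta$ comes from $H_c^{2n}(B)$, so
$$d_1\cdots d_{k-1}\,\ev^*\theta\cup\psi^{k-1}=0\quad\text{in }H_c^*(\M_N^L).$$
This holds for every $N$, which is a contradiction.

For the last statement, let $J$ be integrable near $p$, and let $\{f=0\}$ be a
smooth local complex divisor through $p$. The capacity
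$\tilde{\mathfrak g}_k^{\leq1}(M)$ is the supremum over such $J$ of the least period
of a plane with contact order at least $k$ to the divisor at $p$. Take
$F_i(u)=\partial_z^i(f\circ u)(0)$, which has weight $i$. Allowing more positive
ends, as in $\tilde{\mathfrak g}_k$, can only lower the capacity.
\end{proof}

\section{Linearized Contact Homology}

We now adopt the definitions of \cite[Section 2]{He}, keeping the asymptotic
markers. Let $\kappa_\gamma$ be the multiplicity of an orbit $\gamma$, and choose a
base point $P_\gamma$ on its image. Let $\M(\gamma)$ be the compactified space of
planes asymptotic to $\gamma$, with a marked point and an asymptotic marker. Let
$\CC(\gamma,\beta)$ be the compactified space of cylinders from $\gamma$ to $\beta$
anchored in $M$, modulo translation, with markers at both ends. Represent $\theta$
by a compactly supported closed form.

The assumption of \cite[Remark 1.7]{He} is used in the following form.
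\begin{itemize}
\item[(P)] After perturbation, these spaces are oriented weighted branched
manifolds with corners, and there are generic coherent sections $s_j$ of
$\LL^{\otimes j}$, so that $HC(\partial M)$, $D$ and the descendants are defined.
Over the support of $\theta$,
$$\partial\M(\gamma)=\sum_\beta\frac1{\kappa_\beta}\,\CC(\gamma,\beta)\times\M(\beta),$$
where $\beta$ runs over good and bad orbits. On each face, $\ev$ and the $s_j$ are
pulled back from the second factor. Rotation of the marker at $\beta$ by
$2\pi/\kappa_\beta$ is a symmetry of all these structures, and it reverses
orientations exactly when $\beta$ is bad.
\end{itemize}

The differential is
$\partial\gamma=\sum_\beta\kappa_\beta^{-1}\#\CC(\gamma,\beta)\,\beta$, summed over
good orbits. Let $Z_l(\gamma)\subset\M(\gamma)$ be the common zero set of
$s_1,\dots,s_l$. By definition,
$$\langle\tau_l(\theta)\rangle=\frac{T_l}{l!},\qquad\text{where}\quad
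T_l(\gamma)=\int_{Z_l(\gamma)}\ev^*\theta.$$

On the domain $\C^*$ of a cylinder, each marker selects, up to a positive factor,
a coordinate in which it points along the positive real axis. Call these
coordinates $z_\gamma$ and $z_\beta$. Define
$\vartheta\colon\CC(\gamma,\beta)\to\R/\Z$ by
$z_\beta\in\R_+e^{2\pi i\vartheta}z_\gamma$, and put
$$\overline\Delta\gamma=\sum_{\beta\ {\rm good}}\frac1{\kappa_\beta}
\Big(\int_{\CC(\gamma,\beta)}d\vartheta\Big)\beta .$$

For generic base points $P$, the map $D$ is induced by a chain map
$\Delta_P=\Delta'_P+\Delta''_P$; see \cite[Section 7.2]{BO09} and
\cite[Section 3]{He}. The coefficient of $\beta$ in $\Delta_P'\gamma$ is
$\kappa_\beta^{-1}\#\{\vartheta=0\}$. We co-orient this set by $d\vartheta$, which
fixes the sign of $D$.

The term $\Delta''_P$ counts pairs of rigid cylinders
$\gamma\to\gamma'\to\beta$, and we need only its general shape. On a rigid cylinder
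from $\gamma$ to $\gamma'$ with no marker at $\gamma'$, the meridian issuing from
the marker at $\gamma$ ends at a point of the image of $\gamma'$. These points form
a $0$-chain $\mu_{\gamma\gamma'}$ with coefficients in the orientation local system
of that circle. The monodromy of this system is $+1$ if $\gamma'$ is good and $-1$
if it is bad. The coefficient of $\beta$ in $\Delta_P''\gamma$ is
$$\sum_{\gamma'}\langle b_{\gamma'\beta},\mu_{\gamma\gamma'}\rangle,$$
where $b_{\gamma'\beta}$ is a bounded, piecewise constant section of the dual
system which involves only the base points $P_{\gamma'}$ and $P_\beta$. For good
$\gamma'$ it encodes the cyclic order condition. For bad $\gamma'$ it also contains
the term produced by cancelling the two Morse--Bott generators of $\gamma'$ against
each other.

\begin{lem}\label{average}
If $c$ is a cycle, then $\overline\Delta c$ is the average of $\Delta_Pc$ over all
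choices of base points.
\end{lem}

\begin{proof}
Only finitely many orbits are involved. Move their base points independently, each
at constant speed through one full period, carrying the markers along. This
translates $\vartheta$ by a uniformly distributed constant. So the average of
$\#\{\vartheta=0\}$ is $\int d\vartheta$, and $\Delta_P'$ averages to
$\overline\Delta$.

In $\Delta_P''\gamma$, average first over $P_\gamma$. Each point of
$\mu_{\gamma\gamma'}$ travels $\kappa_{\gamma'}$ times around the image of
$\gamma'$ at constant speed. If $\gamma'$ is bad, then $\kappa_{\gamma'}$ is even
and successive turns have opposite signs, so the average is zero. If $\gamma'$ is
good, the average is the uniform measure whose mass is the coefficient of $\gamma'$
in $\partial\gamma$. Hence the average of $\Delta_P''$ factors through $\partial$,
and it vanishes on $c$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{sft}}}]
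By exactness, the marked point of a curve in $\M(\gamma)$ over the support of
$\theta$ always lies on a plane. The marker at $\gamma$, transported through the
upper levels, selects a coordinate $z_\gamma$ on this plane which vanishes at the
marked point. It is unique up to a positive factor. So we have a function
$$f_\gamma=\frac1{2\pi}\arg\frac{s_l}{dz_\gamma^{\otimes l}}\colon\
Z_{l-1}(\gamma)\setminus Z_l(\gamma)\to\R/\Z.$$
It has degree one on small circles linking $Z_l(\gamma)$. The form $df_\gamma$
grows like the inverse distance to a submanifold of codimension two, so it is
integrable. Stokes' theorem on the complement of a shrinking tube about
$Z_l(\gamma)$ gives
$$T_l(\gamma)=\int_{\partial Z_{l-1}(\gamma)}df_\gamma\wedge\ev^*\theta.$$

On the face $\CC(\gamma,\beta)\times Z_{l-1}(\beta)$ we have
$dz_\beta^{\otimes l}\in\R_+e^{2\pi il\vartheta}dz_\gamma^{\otimes l}$. By
coherence,
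$$f_\gamma=f_\beta+l\vartheta.$$
Put $I(\beta)=\int_{Z_{l-1}(\beta)}df_\beta\wedge\ev^*\theta$. Fubini's theorem
yields
$$T_l(\gamma)=\sum_\beta\frac1{\kappa_\beta}\Big(\#\CC(\gamma,\beta)\,I(\beta)
+l\,T_{l-1}(\beta)\int_{\CC(\gamma,\beta)}d\vartheta\Big).$$
If $\beta$ is bad, rotating its marker reverses the orientation and changes
$f_\beta$ by a constant. Hence $I(\beta)=T_{l-1}(\beta)=0$. What remains is the
chain level identity
$$T_l=I\circ\partial+l\,T_{l-1}\circ\overline\Delta .$$

Let $c$ be a cycle. Since $T_{l-1}$ descends to homology,
$T_{l-1}(\Delta_Pc)=T_{l-1}(Dc)$ for almost every $P$. By Lemma \ref{average},
$T_{l-1}(\overline\Delta c)=T_{l-1}(Dc)$. Thus $T_l(c)=l\,T_{l-1}(Dc)$, and dividing
by $l!$ gives \eqref{eq:main}.
\end{proof}

\end{document}
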